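\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\textsc{Rev}}
\newcommand{\brev}{\textsc{BRev}}
\newcommand{\bmr}{\textsc{BuyManyRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds on Revenue Continuity and Menu Size\\ for Buy-many Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers lotteries over $n$ items to one buyer, who may purchase from the menu repeatedly and adaptively. Chawla, Teng and Tzamos proved that perturbing all values by a factor of $1\pm\e$ costs such a buy-many seller at most an $O(\e^{1/6}n^{1/2}\log^{1/6}n)$ fraction of the optimal revenue.

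We determine the worst-case loss up to an absolute constant, for all $n\ge2$ and all $\e\in(0,1)$. When $n\e\le1/2$ the fraction lost is $\Theta\big(\sqrt{n\e\log(1/(n\e))}\big)$. For larger $\e$ the revenue drops by a factor of $\Theta(n\e/(1-\e))$. For $n\ge3$ the lower bounds hold for unit-demand buyers. For additive buyers the loss is $\Theta(\sqrt\e)$, with no dependence on $n\ge3$.

We also show that the menu size needed for a $(1-\e)$-approximation is $\Theta(1/\e)^{\,n-\Theta(1)}$ for unit-demand buyers. For general valuations it is $(1/\e)^{\Theta(2^n)}$ once $\e$ is below a small constant times $1/n$.
\end{abstract}

\section{Introduction}

With two or more items for sale, the revenue-optimal mechanism for a single buyer can be badly behaved. Every finite menu may lose an unbounded factor \cite{BCKW,HN19}, and an arbitrarily small multiplicative change in values may turn an infinite optimal revenue into a finite one \cite{PSW,CTT20}. These examples rely on the seller's power to limit the buyer to one purchase. In a \emph{buy-many} mechanism the seller has no such power, and item pricing then comes within a factor $O(\log n)$ of the optimum \cite{BCKW,CTT19}.

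Chawla, Teng and Tzamos \cite{CTT20} showed that the optimal buy-many revenue is continuous under multiplicative perturbations, and that finite menus approximate it. Their upper and lower bounds for both properties are far apart. This paper finds the exact order of the first and nearly the exact exponent of the second.

\paragraph{Revenue Continuity.}
Let $\rho(n,\e)$ be the largest factor by which the optimal buy-many revenue can fall when every value is perturbed by a factor in $[1-\e,1+\e]$. It is shown in \cite{CTT20} that $1/\rho\ge1-O(\e^{1/6}n^{1/2}\log^{1/6}n)$, and that $\rho\ge n\e$ when $n\e>1$. The first bound is informative only for $\e$ below roughly $1/(n^3\log n)$. We know of no later improvement to either bound. Our main result (Theorem~\ref{thm:main}) is that for all $n\ge2$ and $0<\e<1$,
\[
\rho(n,\e)=1+\Theta\Big(\gamma+\sqrt{\gamma\ln(2+1/\gamma)}\Big),\qquad\text{where }\gamma=\frac{n\e}{1-\e}.
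\]
In particular, the worst-case loss tends to zero if and only if $n\e\to0$. The square root and the logarithm are both necessary, already for two items. Additive buyers behave differently: for them the factor is $1+\Theta(\sqrt\e/(1-\e))$ for every $n\ge3$ (Theorem~\ref{thm:additive}).

As in \cite{CTT20}, the upper bound comes from discounting all prices uniformly, an idea attributed to Nisan \cite{BBHM}. Hart and Nisan \cite{HN25} use it to prove a sharp square-root bound in the Wasserstein distance, which also applies to buy-many mechanisms. That bound does not give ours, because a multiplicative perturbation can have Wasserstein distance arbitrarily large relative to the revenue. We show instead that a buyer's payment is sensitive only at a few scales around each of $n$ item prices.

The lower bound uses small perturbations to steer buyers with equal-revenue values toward more expensive lotteries. A related effect was found by Balseiro, Besbes and Castro \cite{BBC}: relaxing incentive compatibility by $\e$ for one item gains close to $\sqrt\e$ when the revenue curve is nearly flat. Our buyers optimize exactly, and we must also rule out repeated purchases. For this we borrow two devices from \cite{CTT20}, a large entry fee and geometrically separated value scales.

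\paragraph{Menu Size Complexity.}
For a $(1-\e)$-approximation, \cite{CTT20} gives menus of size $(n/\e)^{O(n)}$ for unit-demand buyers and $(2^n/\e)^{O(2^n)}$ in general. The lower bounds there are roughly $2^{n^{1/4}}$ and $2^{2^{n^{1/4}/4}}$. We prove that the unit-demand menu size lies between $(c_0/\e)^{n-7}$ and $(C_0/\e)^{n-1}$, for absolute constants $c_0,C_0$. For general valuations it lies between $(c_0/(\e\sqrt n))^{2^n-8}$ and $(C_0/\e)^{2^n-2}$. For a small fixed $\e$, its logarithm is $2^n/\sqrt n$ up to a factor $O(\log n)$, a gap that we do not close.

The upper bounds describe a menu by a convex body, to which we apply a theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR}. The lower bounds combine our steering construction with the random-instance method of \cite{DHN,CTT19,CTT20}. The lower bounds of \cite{CTT20} cover $o(\log n)$-approximations and arbitrary encodings, and ours do not replace them in that regime.

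\section{Preliminaries}

A valuation is a monotone function $v:2^{[n]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$, drawn from a distribution $\D$. It is \emph{unit-demand} if $v(S)=\max_{i\in S}v_i$, and \emph{additive} if $v(S)=\sum_{i\in S}v_i$. A lottery $(x,p)$ consists of a distribution $x$ over sets and a price $p\ge0$. It gives utility $v\cdot x-p$, where $v\cdot x=\E_{S\sim x}v(S)$. We often specify distributions by finite weights, since normalizing them multiplies all revenues by the same constant.

\paragraph{The Buy-many Model.}
Facing a menu $\Lambda$ of lotteries, the buyer purchases adaptively, stops almost surely, and keeps the union of the sets drawn. The \emph{outcome} of a strategy is the pair $(x,p)$ formed by the law of this union and the expected total payment. The mechanism $\M$ generated by $\Lambda$ is the closure of the set of outcomes. Adaptively purchasing outcomes of $\M$ again gives an outcome of $\M$, as one sees by truncating the strategy and approximating each purchase. The buyer selects a utility-maximizing outcome, breaking ties toward the highest price.

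\paragraph{Revenue.}
We write $\rev_v(\M)$ for the payment of type $v$ and $\rev_\D(\M)$ for its expectation. The supremum of $\rev_\D(\M)$ over buy-many mechanisms is $\bmr(\D)$. The revenue of grand bundle pricing is $\brev(\D)=\sup_z z\Pr[v([n])\ge z]\le\bmr(\D)$.

Let $\alpha\M$ be $\M$ with all prices multiplied by $\alpha$, and put $U_\M(v,\alpha)=\max_{(x,p)\in\M}(v\cdot x-\alpha p)$. We write $U_\Lambda$ for $U_\M$ when $\Lambda$ generates $\M$. Evaluating the buyer's choice at each of two price levels at the other level gives
\begin{equation}\label{eq:discount}
\rev_v(\M)\ \le\ \frac{U_\M(v,\alpha)-U_\M(v,1)}{1-\alpha}\ \le\ \frac{\rev_v(\alpha\M)}{\alpha}\qquad(0<\alpha<1).
\end{equation}
This holds under any tie-breaking rule, and also for menus that allow only one purchase. Letting $\alpha\to1$ shows that $\bmr$ does not depend on how ties are broken.

\paragraph{Single-parameter Buyers.}
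We use Myerson's theorem \cite{Mye} in the following form. If a buyer has value $ay$ for an allocation $y\in[0,1]$, then every incentive compatible and individually rational rule has expected payment at most $\sup_z z\Pr[a\ge z]$.

Throughout, $F$ is the distribution on $[1,2]$ with $\Pr[t\ge z]=1/z$ for $z\in[1,2]$. Its optimal revenue is $1$. Applying Myerson's theorem to the payment $p-4\,e\cdot x$ gives the following.

\begin{lemma}\label{lem:fee}
Fix set functions $e,a$ with values in $[0,1]$ that vanish on $\emptyset$. If $v=4e+ta$ with $t\sim F$, then every mechanism, buy-many or not, has revenue at most $5$.
\end{lemma}

\paragraph{Menu-size Complexity.}
Let $K(n,\e)$ be the least $K$ such that, for every $\D$ with $\bmr(\D)<\infty$, some menu of at most $K$ lotteries generates a mechanism with revenue at least $(1-\e)\bmr(\D)$. Define $K_{\rm ud}(n,\e)$ in the same way for unit-demand distributions.

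\section{Revenue Continuity}

\begin{definition}[\cite{CTT20}]
$\D'$ is a $(1\pm\e)$-perturbation of $\D$ if $v\sim\D$ and $v'\sim\D'$ can be coupled so that $(1-\e)v(S)\le v'(S)\le(1+\e)v(S)$ for all $S$.
\end{definition}

Let $\rho(n,\e)$ be the least number such that $\bmr(\D)\le\rho(n,\e)\,\bmr(\D')$ for all such pairs over $n$ items. For one item it equals $1/(1-\e)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\e<1$ and $\gamma=n\e/(1-\e)$. Then, with absolute implied constants,
\[
\rho(n,\e)=1+\Theta\Big(\gamma+\sqrt{\gamma\ln(2+1/\gamma)}\Big).
\]
For $n\ge3$ the same holds when $\D$ and $\D'$ are restricted to unit-demand valuations.
\end{theorem}

We begin with the upper bound, which rests on a guarantee for an arbitrary mechanism.

\begin{theorem}\label{thm:upper}
Let $\D'$ be a $(1\pm\e)$-perturbation of $\D$. For every buy-many mechanism $\M$ and every $\delta\in(0,1)$,
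\[
(1-\delta)^2\rev_\D(\M)\le\rev_{\D'}\big((1-\delta)\M\big)+\frac{6n\e\ln(e/\delta)}{\delta}\,\brev(\D).
\]
\end{theorem}

\begin{proof}
The idea is to compare the size of the perturbation with the price of each item. A much cheaper item can be added to any purchase at little cost, and a much more expensive item is rarely allocated. So each item matters only on $O(\ln(e/\delta))$ scales.

As in \cite{BCKW,CTT19}, let $q_i\in[0,\infty]$ be the infimum of $p/\Pr_x[i\in S]$ over outcomes $(x,p)\in\M$ that may allocate $i$. If $q_i$ is finite, then by repetition and closedness some outcome of price $q_i$ contains $i$ surely. For $0<q<\infty$ define the nondecreasing function
\[
\psi_q(z)=\min\Big\{\frac{z^2}{\delta q},\ z,\ \frac{2q}{\delta}\Big\},
\]
and set $\psi_0=\psi_\infty=0$.

Fix a coupled pair $v,v'$. Suppose $v$ selects $(x,p)$ in $\M$, and $v'$ selects $(x',(1-\delta)p')$ in $(1-\delta)\M$. Put $W=2\e\,v([n])/\delta$. We claim that
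\begin{equation}\label{eq:pointwise}
p-p'\le\delta p+\sum_{i=1}^n\psi_{q_i}(W).
\end{equation}
We may assume $p>p'$, and so $W>0$.

Let $A$ be a set of items with $Q=\sum_{i\in A}q_i$ finite. Let $x_A$ and $x'_A$ be the laws of $S\cup A$ for $S\sim x$ and $S\sim x'$. Each type could buy the other's outcome together with the items of $A$. By monotonicity,
\begin{align*}
v\cdot x_A-p&\ \ge\ v\cdot x'_A-p'-Q,\\
v'\cdot x'_A-(1-\delta)p'&\ \ge\ v'\cdot x_A-(1-\delta)(p+Q).
\end{align*}
Add these and use $|v(S)-v'(S)|\le\e v([n])$. With $d_{TV}$ denoting total variation distance,
\begin{equation}\label{eq:two}
p-p'\ \le\ \frac{(v-v')\cdot(x_A-x'_A)+2Q}{\delta}\ \le\ W\,d_{TV}(x_A,x_A')+\frac{2Q}{\delta}.
\end{equation}
The choice $A=\emptyset$ gives $p-p'\le W$.

Now take $A=\{i:q_i\le W\}$ and $H=\sum_{i\notin A}1/q_i$. Since $p'<p$, each of $x$ and $x'$ allocates an item outside $A$ with probability at most $pH$. Hence $d_{TV}(x_A,x'_A)\le pH$. If $WH\le\delta$, then \eqref{eq:two} gives $p-p'\le\delta p+2Q/\delta$. If $WH>\delta$, then $p-p'\le W\le W^2H/\delta$. In both cases
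\[
p-p'-\delta p\ \le\ \min\Big\{W,\ \sum_{i\in A}\frac{2q_i}{\delta}+\sum_{i\notin A}\frac{W^2}{\delta q_i}\Big\}\ \le\ \sum_i\psi_{q_i}(W).
\]
The last step holds because $\psi_{q_i}(W)$ equals $\min\{W,2q_i/\delta\}$ for $i\in A$ and $\min\{W,W^2/(\delta q_i)\}$ for $i\notin A$. This proves \eqref{eq:pointwise}.

By the definition of $\brev$ we have $\Pr[W\ge z]\le 2\e\brev(\D)/(\delta z)$. The function $\psi_q$ is quadratic up to $\delta q$, then linear up to $2q/\delta$, then constant. Therefore
\[
\E\,\psi_q(W)\le\frac{2\e\brev(\D)}{\delta}\int_0^\infty\frac{\psi_q'(z)}{z}\,dz
=\frac{2\e\brev(\D)}{\delta}\Big(2+\ln\frac2{\delta^2}\Big)\le\frac{6\e\ln(e/\delta)}{\delta}\brev(\D).
\]
Write \eqref{eq:pointwise} as $(1-\delta)p\le p'+\sum_i\psi_{q_i}(W)$, multiply by $1-\delta$, and take expectations.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We have $(1-\e)\brev(\D)\le\brev(\D')\le\bmr(\D')$. So Theorem~\ref{thm:upper} gives
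\[
\rho(n,\e)\le(1-\delta)^{-2}\Big(1+\frac{6\gamma\ln(e/\delta)}{\delta}\Big).
\]
Take $\delta=\min\{1/2,\sqrt{\gamma\ln(2+1/\gamma)}\}$. If $\delta=1/2$, then $\gamma=\Omega(1)$ and the bound is $O(\gamma)$. Otherwise $\ln(e/\delta)=O(\ln(2+1/\gamma))$ and the bound is $1+O(\delta)$.
\end{proof}

We turn to lower bounds. For $\gamma\ge1$ the next lemma suffices. It is a small variation on an example of \cite{CTT20}, and its proof is in the appendix.

\begin{lemma}\label{lem:linear}
$\rho(n,\e)\ge1+\gamma$, even for unit-demand valuations.
\end{lemma}

All our other lower bounds use the following single-item menu. It shows that a bonus of order $1/N^2$ on alternate options raises the revenue from $F$ by order $1/N$.

\begin{lemma}[Steering]\label{lem:steer}
Let $w_1,\dots,w_N>0$ sum to $1/4$. Let $J_k=[1+\frac{k-1/2}N,\,1+\frac kN)$, and let $b(t)$ equal $w_k/(4N)$ on $J_k$ and $0$ elsewhere. There are options $(y_j,\pi_j)$ for $-1\le j\le 2N+1$, and an index $j(t)$ for each $t\in[1,2]$, with the following properties. Here $u_j(t)=ty_j-\pi_j$.
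\begin{enumerate}
\item[(a)] $y_{-1}=0$, $y_{2N+1}=1$, and all other $y_j$ lie in $[\frac12,\frac34]$. Also $0=\pi_{-1}<\pi_0<\dots<\pi_{2N+1}\le2$.
\item[(b)] $j(t)$ maximizes $u_j(t)+b(t)\one[j\text{ even}]$, and $u_{j(t)}(t)\ge0$.
\item[(c)] $\E_{t\sim F}\,\pi_{j(t)}\ge1+\frac1{32N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_k=1+k/N$. Set $y_0=1/2$ and $y_{2k}-y_{2k-1}=y_{2k-1}-y_{2k-2}=w_k/2$ for $1\le k\le N$. Define thresholds $r_{2k}=r_{2k+1}=\tau_k$ for $0\le k\le N$, and prices by $\pi_j-\pi_{j-1}=r_j(y_j-y_{j-1})$. Then (a) holds, and
\[
u_j(t)-u_{j-1}(t)=(t-r_j)(y_j-y_{j-1}).
\]
So without the bonus, option $2k-1$ is optimal on $[\tau_{k-1},\tau_k)$, and option $2N+1$ is optimal at $t=2$. These choices yield revenue $\sum_j r_j(y_j-y_{j-1})\Pr[t\ge r_j]=1$. Let $j(t)$ be this choice, except that $j(t)=2k$ on $J_k$.

Let $t\in J_k$. Since $u_{2l}(t)-u_{2l-2}(t)=w_l\big(t-\frac{\tau_{l-1}+\tau_l}2\big)$, option $2k$ is the best even option. In particular $u_{2k}(t)\ge u_0(t)\ge0$. Moreover $u_{2k-1}(t)-u_{2k}(t)=(\tau_k-t)w_k/2\le b(t)$. This proves (b).

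Each type in $J_k$ pays an extra $\tau_kw_k/2$, and $\tau_k\Pr[J_k]\ge1/(2N\tau_k)\ge1/(4N)$. Summing over $k$ proves (c).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:linear} we may assume $\gamma\le1$. We place about $n/3$ copies of the steering menu at separated scales. A buyer's bonus is hidden inside the perturbation of a large offset that he receives from every nonempty set. Choosing $w_k$ proportional to $1/k$ gives these offsets an equal-revenue tail, and this produces the logarithm.

\emph{The instance.}
For $n\ge3$, form $m=\lfloor n/3\rfloor$ disjoint groups, each with an ordinary item, a marker item and a premium item. A set is \emph{$g$-premium} if it contains the premium item of group $g$. It is \emph{$g$-marked} if it contains the marker item of that group but not the premium item. For $n=2$, take $m=1$ and the single group $\{1,2\}$, and let $\{1\}$, $\{2\}$ and $\{1,2\}$ be the ordinary, marked and premium sets.

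Let $L_N=\sum_{k\le N}1/k$, and let $N$ be the least integer with $N^2L_N\ge1/(m\e)$. Here $m\ge n/5$ and $\e\le1/3$, so $m\e\ge\gamma/8$. As $L_N\ge\ln(N+1)$, we get
\begin{equation}\label{eq:N}
1/N=\Omega\Big(\sqrt{\gamma\ln(2+1/\gamma)}\Big).
\end{equation}
Apply Lemma~\ref{lem:steer} with $w_k=1/(4kL_N)$. Put $h(t)=4b(t)/\e$ and $s_g=(2N)^{g-1}$. For $g\in[m]$ and $t\in[1,2]$, define
\begin{align*}
v'_{g,t}(S)&=\big(4+s_gh(t)\big)\one[S\ne\emptyset]+4(s_g-1)\one[S\text{ meets group }g]+s_gt\,\one[S\text{ is $g$-premium}],\\
v_{g,t}(S)&=v'_{g,t}(S)+4s_gb(t)\,\one[S\text{ is $g$-marked}].
\end{align*}
Since $4b(t)<t$, these are monotone, and for $n\ge3$ they are unit-demand. The choice of $h$ gives $(1-\e)v_{g,t}\le v'_{g,t}\le v_{g,t}$.

In $\D$, group $g$ has total weight $1/s_g$, spread over the types $v_{g,t}$ with $t\sim F$. There is also a \emph{base type} $4\cdot\one[S\neq\emptyset]$ of weight $2m$. Obtain $\D'$ by replacing each $v_{g,t}$ with $v'_{g,t}$. We show that
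\begin{equation}\label{eq:gap}
\bmr(\D)\ge13m+\frac m{32N}\qquad\text{and}\qquad\bmr(\D')\le13m.
\end{equation}
Together with \eqref{eq:N}, this proves the theorem.

\emph{Revenue from $\D$.}
For each $g$ and $j$, offer the following lottery within group $g$ at price $s_g(4+\pi_j)$. It gives the premium item with probability $y_j$, the marker item with probability $\frac14\one[j\text{ even}]$, and the ordinary item otherwise. For $n=2$ it gives the corresponding sets. Type $v_{g,t}$ obtains utility
\[
s_g\big(h(t)+u_j(t)+b(t)\one[j\text{ even}]\big)
\]
from this lottery. The maximum over $j$ is attained at $j(t)$ and is at least $s_gh(t)$.

No other strategy does better. A run with no purchase from group $g$ yields at most $s_gh(t)$, because every lottery costs at least $4$. In any other run, items from other groups add no value. Each purchase from group $g$ after the first costs at least $4s_g$, and together such purchases add at most $2s_g$.

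So $v_{g,t}$ pays at least $s_g(4+\pi_{j(t)})$, and the base type pays $4$. The total is at least $8m+m(5+\frac1{32N})$, as claimed.

\emph{Revenue from $\D'$.}
Fix a buy-many mechanism $\M$. Let $q$ be the infimum of $p/\Pr_x[S\ne\emptyset]$ over its outcomes that may be nonempty. If $q$ is finite, some outcome of price $q$ is surely nonempty.

Suppose first that $q\le4$. Every type values every nonempty set at least $4$. A buyer left with $\emptyset$ can therefore buy the outcome of price $q$, which lowers neither his utility nor his payment. So we may assume that every type selects a surely nonempty outcome. The base type then pays at most $q\le4$. Among surely nonempty outcomes, $v'_{g,t}$ maximizes $s_gty-P$, where
\[
y=\Pr_x[S\text{ is $g$-premium}],\qquad P=p-q-4(s_g-1)\Pr_x[S\text{ meets group }g].
\]
This maximum is nonnegative, as the outcome of price $q$ shows. By Myerson's theorem $\E_tP\le s_g$, and hence $\E_t\,p\le5s_g$. The total revenue is at most $8m+5m=13m$.

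Suppose now that $q>4$. Then the base type pays nothing. Let $v''_{g,t}=s_gh(t)\one[S\ne\emptyset]$, so that $v''_{g,t}\le v'_{g,t}\le v''_{g,t}+6s_g$. Applying \eqref{eq:discount} with $\alpha=1/2$ to both types gives
\[
\rev_{v'_{g,t}}(\M)\le2\big(U_\M(v''_{g,t},\tfrac12)-U_\M(v''_{g,t},1)\big)+12s_g\le2\rev_{v''_{g,t}}(\tfrac12\M)+12s_g.
\]
The types $v''_{g,t}$ are single-parameter. So the total revenue is at most $2T+12m$, where
\[
T=\sup_{z>0}\ \sum_g\frac{z}{s_g}\Pr_t[s_gh(t)\ge z].
\]
Put $B=1/(8N^2L_N\e)\le m/8$. Then $h=2NB/k$ on $J_k$, and $\Pr[J_k]\le1/(2N)$. Consequently $h\le2NB$, $\Pr[h>0]\le1/2$, and $z\Pr[h\ge z]\le B$ for all $z>0$.

Given $z$, let $g$ be the first group with $2NBs_g\ge z$, if there is one. Earlier groups contribute nothing to the sum. Group $g$ contributes at most $B$. Group $g+i$ contributes at most $NB(2N)^{-i}$, and these terms sum to at most $B$. Thus $T\le2B\le m/4$, and the revenue is below $13m$. This proves \eqref{eq:gap}.
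\end{proof}

An additive buyer cannot have a large offset shared by all items. We show that this removes the dependence on $n$. Let $\rho_{\rm add}$ be defined like $\rho$, with $\D$ and $\D'$ both additive.

\begin{theorem}\label{thm:additive}
For all $n$ and $0<\e<1$,
\[
\rho_{\rm add}(n,\e)\le\frac{(\sqrt{1+\e}+\sqrt{2\e})^2}{1-\e}\le1+\frac{8\sqrt\e}{1-\e}.
\]
For $n\ge3$ we also have $\rho_{\rm add}(n,\e)\ge1+\Omega(\sqrt\e/(1-\e))$.
\end{theorem}

\begin{proof}
Suppose $v$ selects $(x,p)$ in $\M$ and $v'$ selects $(x',\alpha p')$ in $\alpha\M$. Write $x_i,x_i'$ for the marginal probabilities of item $i$. Neither type gains by buying both outcomes, so
\[
\sum_iv_ix'_i(1-x_i)\le p',\qquad\sum_iv'_ix_i(1-x'_i)\le\alpha p.
\]
Neither type gains by switching, so $(1-\alpha)(p-p')\le\sum_i(v_i-v'_i)(x_i-x'_i)$. The $i$-th term here is at most $\frac\e{1-\e}v'_ix_i(1-x_i')$ if $x_i\ge x'_i$, and at most $\e v_ix'_i(1-x_i)$ otherwise. Hence
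\[
(1-\alpha)(p-p')\le\frac{\e\alpha}{1-\e}\,p+\e p'.
\]
Put $\kappa=\frac{1+\e}{1-\e}$, $\beta=\kappa-\sqrt{\kappa(\kappa-1)}\in(0,1)$ and $\alpha=(1-\e)\beta$. Rearranging gives
\[
\alpha p'\ge\frac{\beta(1-\beta)}{\kappa-\beta}\,p=\frac{p}{(\sqrt\kappa+\sqrt{\kappa-1})^2},
\]
which is the upper bound.

For the lower bound with $\e\ge1/2$, scale all values by $1-\e$. For $\e<1/2$, apply Lemma~\ref{lem:steer} with $N=\lceil\e^{-1/2}\rceil$ and $w_k=1/(4N)$, so that $b\le1/(16N^2)$. For $t\sim F$, let
\[
v=\big(\tfrac t2+2b(t),\ \tfrac t2-2b(t),\ 4\big),\qquad v'=\big(\tfrac t2,\ \tfrac t2,\ 4\big),
\]
with any further items worth $0$. This is a $(1\pm\e)$-perturbation, because $2b\le\e/8$ and $t/2-2b\ge3/8$. By Lemma~\ref{lem:fee}, $\bmr(\D')\le5$.

For $\D$, offer for each $j$ a lottery of price $4+\pi_j$. Its marginals are $(y_j+\frac14,y_j-\frac14,1)$ if $j$ is even, and $(y_j,y_j,1)$ if $j$ is odd. It gives utility $u_j(t)+b(t)\one[j\text{ even}]$. Purchases after the first cost at least $4$ each and add at most $2$ in total. Hence $\bmr(\D)\ge5+1/(32N)$.
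\end{proof}

\section{Menu-size Complexity}

In this section $c_0$ and $C_0$ are positive absolute constants, and $0<\e<1$. We treat unit-demand buyers first, with proofs that also cover general valuations.

\subsection{Menu-size Complexity for Unit-demand Buyers}

\begin{theorem}\label{thm:udub}
For $n\ge2$, $K_{\rm ud}(n,\e)\le(C_0/\e)^{n-1}$.
\end{theorem}

The \emph{rate vector} of a lottery $(x,p)$ with $p>0$ is $z=(x_T/p)_{T\ne\emptyset}$. The proof shows that a buy-many menu matters only through the convex hull of its rate vectors, and then approximates that hull using the following result.

\begin{theorem}[Nasz\'odi, Nazarov and Ryabogin \cite{NNR}]\label{thm:nnr}
Let $Z\subset\mathbb R^d$ be a convex body with center of mass at the origin, and let $0<\eta<1/2$. There is a polytope $P$ with at most $e^{O(d)}\eta^{-(d-1)/2}$ vertices such that $(1-\eta)Z\subseteq P\subseteq Z$.
\end{theorem}

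\begin{lemma}\label{lem:rates}
Let $\Lambda_1,\Lambda_2$ be menus with positive prices, and fix $v$ and $\alpha,\beta>0$. Let $f(S)$ be the supremum of the utility of type $v$ in $\alpha\Lambda_2$ when he starts with $S$ in hand. Put $\phi_S(T)=f(S\cup T)-f(S)$.
\begin{enumerate}
\item[(a)] Each $\phi_S$ is nonnegative and monotone, and $z\cdot\phi_S\le\alpha$ for every rate vector $z$ of $\Lambda_2$.
\item[(b)] If $z\cdot\phi_S\le\beta$ for all $S$ and all rate vectors $z$ of $\Lambda_1$, then $U_{\Lambda_1}(v,\beta)\le U_{\Lambda_2}(v,\alpha)$.
\end{enumerate}
In particular, let $\theta>0$, and suppose that for every rate vector $z$ of $\Lambda_1$, the vector $\theta z$ lies coordinatewise below a point of the closed convex hull of the rate vectors of $\Lambda_2$. Then $U_{\Lambda_1}(v,\alpha/\theta)\le U_{\Lambda_2}(v,\alpha)$.
\end{lemma}

\begin{proof}
The function $f$ is bounded and at least $v$. It is monotone, because a buyer can act as if he held fewer items. Buying $(x,p)\in\Lambda_2$ and then continuing gives $f(S)\ge\E_{T\sim x}f(S\cup T)-\alpha p$, which is (a).

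Under the hypothesis of (b), the process $f(\text{items held})-\beta\cdot(\text{prices paid})$ is a supermartingale for every strategy on $\Lambda_1$. Since $f\ge v$, no such strategy has utility above $f(\emptyset)=U_{\Lambda_2}(v,\alpha)$.

The last claim follows because the inequalities in (a) are linear in $z$ with nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:udub}]
Assume $\bmr(\D)>0$. Fix a mechanism $\M$ and $\zeta>0$, and put $\delta=\e/3$. Form a menu $\Lambda$ as follows. For each $(x,p)\in\M$ and each ordering of the items, include the lottery of price $p+\zeta$ that draws $S\sim x$ and gives only the first item of $S$, if any. Then $U_\Lambda\le U_\M$. Also, a unit-demand type can get the value of any $(x,p)\in\M$ from $\Lambda$ at price $p+\zeta$. The rate vectors of $\Lambda$ form a bounded subset of $\mathbb R^d$, with $d=n$.

Let $Z$ be the closed convex hull of all vectors obtained from these by changing signs of coordinates. It is a symmetric convex body in the subspace that it spans. Take $P$ from Theorem~\ref{thm:nnr} with $\eta=\delta^2$. For each nonzero vertex $z$ of $P$, let $\Lambda'$ contain the lottery with probabilities $|z_T|/\|z\|_1$ and price $1/\|z\|_1$. Its rate vector is $|z|$, and $|\Lambda'|\le(C_0/\e)^{d-1}$.

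Since $P\subseteq Z$, each $|z|$ lies below a point of the closed convex hull of the rate vectors of $\Lambda$. Since $(1-\eta)Z\subseteq P$, each rate vector of $\Lambda$, scaled by $1-\eta$, lies below a convex combination of the vectors $|z|$. Lemma~\ref{lem:rates} now gives
\begin{equation}\label{eq:sandwich}
U_{\Lambda'}(v,1)\le U_\Lambda(v,1),\qquad U_{\Lambda'}(v,1-\delta)\ge U_\Lambda\big(v,\tfrac1{1+\delta}\big).
\end{equation}
If $v$ pays $p$ in $\M$, it follows that
\[
U_{\Lambda'}(v,1-\delta)-U_{\Lambda'}(v,1)\ge\frac{\delta p}{1+\delta}-\zeta.
\]
By \eqref{eq:discount}, type $v$ pays at least $\frac{1-\delta}{1+\delta}p-\zeta/\delta\ge(1-\frac{2\e}3)p-\zeta/\delta$ under the menu $(1-\delta)\Lambda'$. Taking $\M$ close enough to optimal and $\zeta$ small enough finishes the proof.
\end{proof}

The exponent is correct up to an additive constant.

\begin{theorem}\label{thm:udlb}
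For $n\ge8$, $K_{\rm ud}(n,\e)\ge(c_0/\e)^{n-7}$.
\end{theorem}

This follows from the next lemma, with $d=n-2$, $\lambda=1$, and $a_c$ the unit-demand valuation with item values $(c_1,\dots,c_d,0,1)$.

\begin{lemma}\label{lem:menulb}
Let $n\ge8$, $d\ge n-2$ and $1\le\lambda\le n$. Fix nonempty sets $S_0,S_*,S_1,\dots,S_d$ and numbers $\beta_1,\dots,\beta_d$. Suppose that for each $c\in[0,1]^d$ there is a valuation $a_c$ with values in $[0,1]$ such that
\[
a_c(S_0)=0,\qquad a_c(S_*)=1,\qquad a_c(S_i)=\beta_i+c_i/\lambda\quad(1\le i\le d).
\]
Then for some distribution over the valuations $v_{c,t}=4\cdot\one[S\ne\emptyset]+ta_c$ with $t\in[1,2]$, every $(1-\e)$-approximate buy-many menu has at least $(c_0/(\e\sqrt\lambda))^{d-5}$ entries.
\end{lemma}

\begin{proof}
We choose many well-separated vectors $c$ and give each a random multiplier $t_c$. A large menu can steer each type separately, whereas a small menu cannot adapt to the $t_c$.

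We may assume $\e\sqrt\lambda\le1/1200$, since otherwise the bound is at most $1$. Apply Lemma~\ref{lem:steer} with $N=\lfloor1/(600\e)\rfloor$ and $w_k=1/(4N)$. Then $b\le1/(16N^2)$ and $\E\,\pi_{j(t)}\ge1+18\e$. Put $\sigma=\sqrt\lambda/N$, so that $\sigma\le1200\e\sqrt\lambda\le1$.

A Euclidean ball of radius $\sigma\sqrt d$ has volume at most $(5\sigma)^d$. So $[0,1]^d$ contains at least $(5\sigma)^{-d}$ points at mutual distance at least $\sigma\sqrt d$. Sorting them by norm gives a set $\mathcal C$ with $|\mathcal C|\ge\frac{\sigma^2}3(5\sigma)^{-d}$ such that, for distinct $c,c'\in\mathcal C$,
\[
\|c-c'\|^2\ge\sigma^2d,\qquad\big|\,\|c\|^2-\|c'\|^2\big|\le\sigma^2d/2.
\]
Draw $t_c\sim F$ independently, and let $\D$ be uniform over the types $v_{c,t_c}$ with $c\in\mathcal C$.

\emph{A large menu.}
For $y\in[\frac12,\frac34]$, let $x(c,y)$ give $S_i$ with probability $c_i/(4d)$, give $S_*$ with probability $y-\sum_ic_ia_c(S_i)/(4d)$, and give $S_0$ otherwise. As in the quadratic scoring rule,
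\[
a_{c'}\cdot x(c,y)=y+\frac{\|c'\|^2-\|c\|^2-\|c-c'\|^2}{8d\lambda}.
\]
This equals $y$ for $c'=c$, and is at most $y-1/(16N^2)$ for every other $c'\in\mathcal C$.

Offer $S_*$ at price $4+\pi_{2N+1}$. For each $c$ with $t_c<2$, also offer $x(c,y_{j(t_c)})$ at price $4+\pi_{j(t_c)}$. A second purchase is never profitable. By Lemma~\ref{lem:steer}(b), the entry intended for $v_{c,t_c}$ gives him utility at least $0$ and at least $\max_ju_j(t_c)-1/(16N^2)$. So he weakly prefers it to every other entry, except possibly $S_*$, which is the most expensive. He therefore pays at least $4+\pi_{j(t_c)}$. By Hoeffding's inequality,
\begin{equation}\label{eq:big}
\Pr[\bmr(\D)<5+17\e]\le\exp(-\e^2|\mathcal C|/2).
\end{equation}

\emph{Small menus.}
Consider a menu of $K\ge1$ lotteries, and discard those that are surely empty. If one of them has $p/\Pr_x[S\ne\emptyset]\le3$, then every type can get utility $1$. All values are at most $6$, so the revenue is at most $5$.

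Otherwise, condition each lottery on $S\neq\emptyset$ and divide its price by $\Pr_x[S\ne\emptyset]$. This preserves the rate vectors, so by Lemma~\ref{lem:rates} it preserves $U$. All prices now exceed $3$. For $\alpha\ge2/3$ a second purchase is then never profitable, and capping the prices at $9$ does not change $U(v,\alpha)$.

For a list $\Lambda$ of $K$ lotteries with prices in $[0,9]$, define
\[
\hat U_\Lambda(v,\alpha)=\max\Big\{0,\max_{(x,p)\in\Lambda}(v\cdot x-\alpha p)\Big\},\qquad
\Gamma_\Lambda(v)=\frac{\hat U_\Lambda(v,1-\e)-\hat U_\Lambda(v,1)}{\e}\in[0,9].
\]
By the first inequality of \eqref{eq:discount}, the revenue of our menu is at most $\E_{v\sim\D}\Gamma_\Lambda(v)$ for some such $\Lambda$. By the second inequality and Lemma~\ref{lem:fee}, every fixed $\Lambda$ and $c$ satisfy
\[
\E_{t\sim F}\,\Gamma_\Lambda(v_{c,t})\le\frac5{1-\e}\le5+6\e.
\]
Changing each price, and each allocation in $\ell_1$, by at most $\e^2/14$ changes $\Gamma_\Lambda$ by at most $\e$. There is a net of lists at this precision with $\exp(O(K4^n/\e))$ members. For each member, Hoeffding's inequality gives $\E_{v\sim\D}\Gamma_\Lambda(v)\le5+7\e$ except with probability $\exp(-2\e^2|\mathcal C|/81)$.

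Suppose that $K\le c_14^{-n}\e^3|\mathcal C|$ for a small absolute constant $c_1$. By a union bound and \eqref{eq:big}, for some choice of the $t_c$ every menu of size $K$ earns at most
\[
5+8\e<(1-\e)(5+17\e)\le(1-\e)\bmr(\D).
\]
Finally,
\[
c_14^{-n}\e^3|\mathcal C|=\Omega\big(4^{-n}\lambda^{-3/2}(6000\,\e\sqrt\lambda)^{-(d-5)}\big).
\]
Since $d-5\ge n/8$ and $\lambda\le n$, this is at least $(c_0/(\e\sqrt\lambda))^{d-5}$ for a small enough $c_0$.
\end{proof}

\subsection{Menu-size Complexity for General-valued Buyers}

\begin{theorem}\label{thm:general}
For $n\ge8$,
\[
\max\Big\{\Big(\frac{c_0}{\e\sqrt n}\Big)^{2^n-8},\ \Big(\frac{c_0}{\e}\Big)^{\binom n{\lfloor n/2\rfloor}-5}\Big\}\ \le\ K(n,\e)\ \le\ \Big(\frac{C_0}\e\Big)^{2^n-2}.
\]
The lower bounds hold for subadditive valuations. In particular, $\ln K(n,\e)=\Theta(2^n\ln(1/\e))$ for $\e\le c_0^2/n$.
\end{theorem}

\begin{proof}
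For the upper bound, repeat the proof of Theorem~\ref{thm:udub} with $\Lambda=\{(x,p+\zeta):(x,p)\in\M\}$ and $d=2^n-1$.

For the lower bounds, apply Lemma~\ref{lem:menulb} with $S_0=\{1\}$ and $S_*=[n]$. For the first, let the $S_i$ be all other nonempty sets, let $\lambda=n$, and put $a_c(S_i)=(|S_i|-1+c_i)/n$. For the second, let the $S_i$ be the sets of size $\lfloor n/2\rfloor$, let $\lambda=1$, and put $a_c(S_i)=c_i$, with $a_c=0$ on smaller sets and $a_c=1$ on larger sets. In both cases $a_c$ is monotone. The valuations $v_{c,t}$ are subadditive because they take values in $[4,6]$ on nonempty sets.
\end{proof}

For a small fixed $\e$, the second lower bound is within a factor $O(\log n)$ of the truth in the exponent. The proof is in the appendix.

\begin{theorem}\label{thm:fixed}
For $n\ge2$, $\ \ln K(n,\e)=O\big(\frac{2^n}{\sqrt n}\cdot\frac{\ln(n/\e)}{\e^2}\big)$.
\end{theorem}

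\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Put $\beta=\frac1{1-\e}-\frac1{1+\e}\ge\frac\e{1-\e}$, and let $s>\max\{1,1/\beta\}$. Type $k\in[n]$ has weight $s^{-k}$ and is unit-demand. In $\D$ he values item $k$ at $s^k/(1-\e)$ and every other item at $s^k/(1+\e)$. In $\D'$ he values every item at $s^k$. This is a $(1\pm\e)$-perturbation, and Myerson's theorem gives $\bmr(\D')\le s/(s-1)$.

Price item $1$ at $s/(1-\e)$ and each item $k\ge2$ at $\beta s^k$. Under $\D$, type $1$ can afford only item $1$. Type $k\ge2$ gets utility $s^k/(1+\e)$ from item $k$, and less from any other item. The revenue is $\frac1{1-\e}+(n-1)\beta\ge1+\gamma$. Now let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\Lambda=\{(x,p+\zeta):(x,p)\in\M\}$, $\delta=\e/3$ and $\eta=\delta^2/8$. As in the proof of Theorem~\ref{thm:udub}, it suffices to find a small $\Lambda'\subseteq\Lambda$ satisfying \eqref{eq:sandwich}. The first inequality there is automatic.

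Delete items that are never allocated. Let $1/q_i$ be the supremum of $\sum_{T\ni i}z_T$ over the rate vectors $z$ of $\Lambda$, and order the items so that $q_1\le q_2\le\cdots$. Put $L=\lceil\log_{1+\eta}(2n^2/\eta)\rceil$. Let $\mathcal G$ consist of the functions on nonempty sets that, on each class $\{T:\max T=i\}$, are monotone and take values in
\[
\{0\}\cup\{(1+\eta)^l\,\eta q_i/n:\ 0\le l\le L\}.
\]
On class $i$, such a function is determined by $L+1$ monotone Boolean functions of $i-1$ variables. Hansel \cite{Han} proved that there are at most $3^{\binom k{\lfloor k/2\rfloor}}$ monotone Boolean functions of $k$ variables. Hence $\ln|\mathcal G|=O(L2^n/\sqrt n)$, and $L=O(\e^{-2}\ln(n/\e))$.

For each $i$, let $\Lambda'$ contain a lottery with $\sum_{T\ni i}z_T\ge1/(2q_i)$. For each $\hat\phi\in\mathcal G$, let it contain a lottery that maximizes $z\cdot\hat\phi$ over $\Lambda$ up to a factor $1+\eta$. This menu has the stated size.

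Fix $v$, and take $\phi_S$ from Lemma~\ref{lem:rates} with $\Lambda_2=\Lambda'$ and $\alpha=1-\delta$. The buyer can collect any set $T$ at expected cost at most $2\sum_{i\in T}q_i$, so $\phi_S(T)\le2nq_{\max T}$. Rounding $\phi_S$ down therefore gives $\hat\phi\in\mathcal G$ with
\[
\hat\phi(T)\le\phi_S(T)\le(1+\eta)\hat\phi(T)+\eta q_{\max T}/n.
\]
Let $z'$ be the rate vector chosen for $\hat\phi$. By Lemma~\ref{lem:rates}(a), every rate vector $z$ of $\Lambda$ satisfies
\[
z\cdot\phi_S\le(1+\eta)^2z'\cdot\hat\phi+\eta\le(1+\eta)^2(1-\delta)+\eta\le1-\delta+4\eta\le\frac1{1+\delta}.
\]
Lemma~\ref{lem:rates}(b) now gives the second inequality of \eqref{eq:sandwich}.
\end{proof}

\end{document}
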